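\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Sobolev inequalities on real hyperbolic spaces]{A Short Proof of the Uniform Sobolev Inequalities on Real Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xi Chen's uniform $L^q\to L^{q'}$ estimates for the resolvent of the Laplacian on $\HH^n$, for all $2n/(n+2)\le q<2$ and all spectral parameters. The resolvent is placed in a single analytic family, the Laplace transform of the spherical means of complex order. A factorization of $\cosh s-\cosh u$ reduces both the multiplier and the kernel of this family to one-dimensional integrals, and complex interpolation does the rest. No decomposition in space, frequency or energy is needed. The same argument gives the better high energy exponent of Germain and L\'eger.
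\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Delta$ is the nonnegative Laplacian on the real hyperbolic space $\HH^n$, $n\ge3$, and
\[
h=\frac{n-1}{2},\qquad L=\Delta-h^2,
\]
so that $L$ has spectrum $[0,\infty)$. Our subject is the norm of $(L-\alpha)^{-1}$ from $L^q(\HH^n)$ to the dual space $L^{q'}(\HH^n)$, as $\alpha$ ranges over $\CC\setminus[0,\infty)$.

On $\RR^n$, Kenig-Ruiz-Sogge \cite{KRS} bounded the corresponding norm by $C|\alpha|^{n(1/q-1/2)-1}$ for $2n/(n+2)\le q\le 2(n+1)/(n+3)$. Guillarmou-Hassell \cite{GH} carried this over to non-trapping asymptotically conic manifolds. Knapp's example rules out larger $q$ in the Euclidean case. Chen \cite[Theorem 1]{Chen} showed that on $\HH^n$ every $q$ up to $2$ is allowed.

\begin{theorem}[Chen]\label{thm:main}
Let $2n/(n+2)\le q<2$. There is a constant $C=C(n,q)$ such that, for all $\alpha\in\CC\setminus[0,\infty)$,
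\begin{equation}\label{eq:main1}
\|(L-\alpha)^{-1}\|_{L^q(\HH^n)\to L^{q'}(\HH^n)}\le C(1+|\alpha|)^{1/2-1/q}
\end{equation}
if $2(n+1)/(n+3)\le q<2$, and
\begin{equation}\label{eq:main2}
\|(L-\alpha)^{-1}\|_{L^q(\HH^n)\to L^{q'}(\HH^n)}\le C(1+|\alpha|)^{n(1/q-1/2)-1}
\end{equation}
if $2n/(n+2)\le q\le 2(n+1)/(n+3)$.
\end{theorem}

Writing $1+|\alpha|$ combines the high and low energy statements of \cite{Chen}. The purpose of this paper is to prove Theorem \ref{thm:main} from three classical facts: the spherical transform of a radial kernel, Stein's interpolation theorem, and the Euclidean Hardy-Littlewood-Sobolev inequality. A few more lines give the following improvement, which Germain-L\'eger \cite{GL} proved for $\Re\alpha>1$.

\begin{corollary}\label{cor:better}
The exponent $1/2-1/q$ in \eqref{eq:main1} may be replaced by $h(1/q-1/2)-1/2$.
\end{corollary}

The existing proofs split the resolvent into pieces. Chen uses heat kernel bounds and the Kunze-Stein phenomenon away from the spectrum, and the Mazzeo-Melrose construction \cite{MM} at low energies. At high energies he combines the spectral measure estimates of Chen-Hassell \cite{CH} with the method of \cite{GH}. Bhowmik-Dewan \cite{BD} follow this route on Damek-Ricci spaces for $|\alpha|>1$, after estimating all derivatives of the spherical functions in the spectral parameter. Huang-Sogge \cite{HS} had earlier treated the Sobolev line for $|\alpha|\ge1$ by a restriction theorem and oscillatory integral estimates. Germain-L\'eger work with dyadically decomposed spectral projectors, whose kernels they estimate separately in odd and even dimensions. These methods also reach other geometries or non-dual exponents, which we do not consider.

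We do not split the resolvent. Write $\alpha=-\nu^2$ with $\Re\nu>0$, and put $\Lambda=1+|\nu|$. We construct one family $T_z$ with $T_1=2(\nu+h)(L-\alpha)^{-1}$ and prove three bounds for it:
\[
\begin{array}{lll}
0\le\Re z<1: & \|T_z\|_{L^2\to L^2}\le C\Lambda & \text{(a product of two Beta integrals)},\\[3pt]
\Re z=h+1: & \|T_z\|_{L^1\to L^\infty}\le C & \text{(one Laplace integral)},\\[3pt]
\Re z=h+\frac14: & \|T_z\|_{L^p\to L^{p'}}\le C\Lambda & \text{(Hardy-Littlewood-Sobolev)},
\end{array}
\]
where $p=4n/(4n-1)$. The first bound holds on a whole strip, and this is what lets $q$ approach $2$.

The ingredients have a history. Complex interpolation of a family with explicit multiplier and kernel is the method of \cite{KRS}, and Tataru \cite{Tataru} applied it to the wave propagator on $\HH^n$. The resolvent is written as a Laplace transform of a wave propagator in \cite{HS}. Spherical means of complex order are due to Stein \cite{Stein76} on $\RR^n$ and to El Kohen \cite{ElKohen} on $\HH^n$. The first case of Lemma \ref{lem:means} is El Kohen's formula in another normalization; see \cite[Section 2]{CSWY}, where the elementary identity \eqref{eq:factor} also appears. The transfer of the Hardy-Littlewood-Sobolev inequality to $\HH^n$ is well known; see \cite{LY}. Our contribution is to interpolate the Laplace transform of these means, whose multiplier factorizes. We do not know of an earlier use of this family for resolvent estimates.

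As in \cite{Chen}, the Sobolev inequalities control eigenvalues of Schr\"odinger operators. The next inequality contains the short range, long range and small potential results of that paper.

\begin{corollary}\label{cor:eigen}
Let $\gamma\ge0$ and let $V\in L^{\gamma+n/2}(\HH^n)$ be complex valued. If $(L+V)\psi=\lambda\psi$ for some nonzero $\psi\in H^1(\HH^n)$, then
\[
(1+|\lambda|)^{\kappa}\le C_{\gamma,n}\int_{\HH^n}|V|^{\gamma+n/2},
\qquad \kappa=\min\Big\{\gamma,\frac{2\gamma+1}{4}\Big\}.
\]
\end{corollary}

Section 2 constructs the family $T_z$, and Section 3 proves the three bounds. Theorem \ref{thm:main} and Corollary \ref{cor:better} follow in Section 4, and Corollary \ref{cor:eigen} in Section 5.

\section{Resolvent and spherical means on hyperbolic spaces}

We use the half-space model $\{X=(X',X_n)\in\RR^{n-1}\times(0,\infty)\}$. The volume element is $X_n^{-n}dX$, and the distance $\rho=\rho(X,Y)$ satisfies
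\begin{equation}\label{eq:dist}
2\sinh(\rho/2)=|X-Y|/\sqrt{X_nY_n}.
\end{equation}
We always write $z=x+iy$, and we abbreviate $\|\cdot\|_{L^q\to L^{q'}}$ to $\|\cdot\|_{q\to q'}$. The three classical facts are these.

\begin{itemize}
\item[(A)] (\cite[Chapter III, \S1]{Helgason}, \cite[\S5]{Koornwinder}.) If the radial kernel $k(\cosh\rho)$ is integrable on $\HH^n$ and compactly supported, then it is the kernel of $m(\sqrt L)$, where
\[
m(\xi)=\int_{\RR}e^{i\xi u}\int_{\RR^{n-1}}k\big(\cosh u+|v|^2/2\big)\,dv\,du .
\]
This is the eigenvalue of the kernel on $X_n^{h+i\xi}$, computed in the coordinates $X=(e^{u/2}v,e^u)$.

\item[(B)] (\cite{Stein56}.) Let $T_z$, $a\le x\le b$, be uniformly bounded operators on $L^2$ of a finite measure space, weakly continuous on the strip and holomorphic inside it. Let $1\le r\le2$ and $0<\theta<1$. If $\|T_z\|_{2\to2}\le M_0$ for $x=a$ and $\|T_z\|_{r\to r'}\le M_1$ for $x=b$, then
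\[
\|T_{(1-\theta)a+\theta b}\|_{q\to q'}\le M_0^{1-\theta}M_1^\theta,
\qquad \frac1q-\frac1{q'}=\theta\Big(\frac1r-\frac1{r'}\Big).
\]

\item[(C)] (\cite[Theorem 4.3]{LL}.) With $p=4n/(4n-1)$,
\[
\iint_{\RR^n\times\RR^n}\frac{|F(X)G(Y)|}{|X-Y|^{1/2}}\,dX\,dY\le C\|F\|_{L^p(\RR^n)}\|G\|_{L^p(\RR^n)}.
\]
\end{itemize}

For $s>0$ and $x>0$, define the spherical means
\[
W_z(s)=\int_{-s}^s(\cosh s-\cosh u)^{z-1}\cos(u\sqrt L)\,du .
\]
They are bounded on $L^2(\HH^n)$ and holomorphic in $z$.

Fix a geodesic ball $B$, of diameter $D$. Until the end of Section 4 we identify each operator $A$ with $1_BA1_B$, acting on $L^2(B)$. By density, it suffices to prove Theorem \ref{thm:main} for these operators with constants independent of $B$. An unadorned $C$ never depends on $B$, $\nu$ or $y$.

\begin{lemma}\label{lem:means}
If $x>h$, or if $x>0$ and $s>D$, then $W_z(s)$ has the kernel
\[
c(z)(\cosh s-\cosh\rho)_+^{z-1-h},\qquad c(z)=\frac{\Gamma(z)}{(2\pi)^h\,\Gamma(z-h)}.
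\]
\end{lemma}

\begin{proof}
For $x>h$ this kernel is integrable and compactly supported. Polar coordinates and Euler's Beta integral give, for real $a$,
\[
c(z)\int_{\RR^{n-1}}(a-|v|^2/2)_+^{z-1-h}\,dv
=\frac{(2\pi)^hc(z)}{\Gamma(h)}\int_0^\infty(a-t)_+^{z-1-h}t^{h-1}\,dt=a_+^{z-1}.
\]
Take $a=\cosh s-\cosh u$ and apply (A). If $s>D$, the kernel is bounded on $B\times B$ and holomorphic in $x>0$, so the identity extends to $x>0$ by analytic continuation.
\end{proof}

Our family is
\begin{equation}\label{eq:family}
T_z=e^{z^2-1}z^2(\nu+h+1-z)\int_0^\infty e^{-\nu s}\,W_z(s)\,ds,\qquad 0<x\le h+1 .
\end{equation}
The two polynomial factors will cancel a double pole of the multiplier and a simple pole of the kernel.

The integral converges in operator norm. Indeed, let $0<\delta\le x\le h+1$. For $s\le D+1$, the quantity $\cosh s-\cosh u$ is comparable to $s^2-u^2$, so $\|W_z(s)\|_{2\to2}\le C_{\delta,B}\,s^{2\delta-1}$. For $s\ge D+1$ we have $\cosh s-\cosh\rho\ge1/2$ on $B\times B$, so Lemma \ref{lem:means} gives $\|W_z(s)\|_{2\to2}\le C_B|c(z)|$. By Stirling's formula, $|c(z)|\le C_\delta(1+|y|)^h$. Thus, for fixed $B$ and $\nu$, the family $T_z$ is bounded and continuous on each strip $\delta\le x\le h+1$, and holomorphic inside it.

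We shall compute both its multiplier and its kernel from the identity
\begin{equation}\label{eq:factor}
\cosh s-\cosh u=\tfrac12e^s\,(1-e^{-(s+u)})(1-e^{-(s-u)}).
\end{equation}

\begin{lemma}\label{lem:mult}
For $0<x\le1$ we have $T_z=m_z(\sqrt L)$, where
\begin{equation}\label{eq:mult}
m_z(\xi)=2^{-z}e^{z^2-1}(\nu+h+1-z)\prod_\pm\,(z+\zeta_\pm)\int_0^\infty e^{-\zeta_\pm t}(1-e^{-t})^z\,dt
\end{equation}
and $\zeta_\pm=(\nu+1-z\pm i\xi)/2$. In particular, $T_1=2(\nu+h)(L-\alpha)^{-1}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:factor} and take $s+u$ and $s-u$ as new variables. This gives
\[
\iint_{|u|<s}e^{-\nu s+i\xi u}(\cosh s-\cosh u)^{z-1}\,du\,ds
=2^{-z}\prod_\pm\int_0^\infty e^{-\zeta_\pm t}(1-e^{-t})^{z-1}\,dt .
\]
The integrals converge absolutely, uniformly in $\xi$, because $x>0$ and $\Re\zeta_\pm>0$. The right side is $2^{-z}\mathrm B(z,\zeta_+)\mathrm B(z,\zeta_-)$, with $\mathrm B$ the Beta function. Now $z\mathrm B(z,\zeta)=(z+\zeta)\mathrm B(z+1,\zeta)$ gives \eqref{eq:mult}. At $z=1$ the right side equals $1/(2\zeta_+\zeta_-)=2/(\xi^2+\nu^2)$.
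\end{proof}

Formula \eqref{eq:mult} still makes sense for $x=0$, and we define $T_z=m_z(\sqrt L)$ on that line.

\section{Multiplier and kernel estimates}

All the cancellation we need is in the next lemma.

\begin{lemma}\label{lem:laplace}
Let $0\le x\le1$, and let $\phi$ be holomorphic in $\Re t>0$ with $|\phi(t)|\le M|t|^x$. Then
\[
\Big|\int_0^\infty e^{-\zeta t}\phi(t)\,dt\Big|\le M|\zeta|^{-1-x}\qquad\text{for }\Re\zeta>0 .
\]
\end{lemma}

\begin{proof}
The integral equals $\zeta^{-1}\int_0^\infty e^{-t}\phi(t/\zeta)\,dt$, since both expressions are holomorphic in $\Re\zeta>0$ and agree for $\zeta>0$. Take absolute values and use $\Gamma(1+x)\le1$.
\end{proof}

For $\Re t>0$, the number $1-e^{-t}$ has positive real part and modulus at most $|t|$. Hence
\begin{equation}\label{eq:power}
|(1-e^{-t})^z|\le e^{\pi|y|/2}|t|^x\qquad\text{for }\Re t>0,\ x\ge0 .
\end{equation}

\begin{proposition}\label{prop:L2}
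Let $0\le x_0<1$. Then $\|T_z\|_{2\to2}\le C\Lambda$ for $0\le x\le x_0$, with $C=C(n,x_0)$.
\end{proposition}

\begin{proof}
We have $|\zeta_\pm|\ge\Re\zeta_\pm\ge(1-x_0)/2$, and therefore $|z+\zeta_\pm|\le C(1+|y|)|\zeta_\pm|$. Lemma \ref{lem:laplace} and \eqref{eq:power}, applied to the two integrals in \eqref{eq:mult}, give
\begin{equation}\label{eq:mbound}
|m_z(\xi)|\le C\Lambda(1+|y|)^3e^{\pi|y|-y^2}|\zeta_+\zeta_-|^{-x}\le C\Lambda .
\end{equation}
The spectral theorem completes the proof.
\end{proof}

By \eqref{eq:mbound} and dominated convergence, $T_z$ is weakly continuous up to $x=0$. So $T_z$ has the boundedness, continuity and holomorphy required in (B) on the whole strip $0\le x\le h+1$.

\begin{proposition}\label{prop:kernel}
With $p=4n/(4n-1)$, we have
\begin{align}
\|T_z\|_{1\to\infty}&\le C &&\text{for } x=h+1,\label{eq:L1}\\
\|T_z\|_{p\to p'}&\le C\Lambda &&\text{for } x=h+1/4.\label{eq:Lp}
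\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:means}, on both lines $T_z$ has the kernel
\[
e^{z^2-1}z^2c(z)\,(\nu+h+1-z)K_z(\rho),\qquad
K_z(\rho)=\int_\rho^\infty e^{-\nu s}(\cosh s-\cosh\rho)^{z-1-h}\,ds .
\]
Fubini's theorem applies because the integrand is at most $e^{-s\Re\nu}$ in modulus on the first line, and by \eqref{eq:Kbound} below on the second. Note that $|e^{z^2-1}z^2c(z)|\le Ce^{-y^2/2}$.

Let $z=h+1+iy$, so that $\nu+h+1-z=\nu-iy$. Substituting $s=\rho+t$ and using \eqref{eq:factor}, we find
\[
K_z(\rho)=2^{-iy}e^{-(\nu-iy)\rho}\int_0^\infty e^{-(\nu-iy)t}(1-e^{-t-2\rho})^{iy}(1-e^{-t})^{iy}\,dt .
\]
Lemma \ref{lem:laplace} and \eqref{eq:power}, with exponent $0$, yield $|(\nu-iy)K_z(\rho)|\le e^{\pi|y|}$. This proves \eqref{eq:L1}.

Let $x=h+1/4$. Here we simply take absolute values. Since $\cosh(\rho+t)-\cosh\rho\ge t^2/2+t\sinh\rho$ and $\sinh\rho\ge2\sinh(\rho/2)$, formula \eqref{eq:dist} gives
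\begin{equation}\label{eq:Kbound}
|K_z(\rho)|\le\int_0^\infty\frac{dt}{(t^2/2+t\sinh\rho)^{3/4}}
=\frac{C}{(\sinh\rho)^{1/2}}\le C\,\frac{(X_nY_n)^{1/4}}{|X-Y|^{1/2}} .
\end{equation}
Given $f$ and $g$, put $F=X_n^{1/4-n}f$ and $G=X_n^{1/4-n}g$, extended by zero. As $(n-1/4)p=n$, the $L^p(\RR^n)$ norms of $F$ and $G$ are the $L^p(\HH^n)$ norms of $f$ and $g$. By (C),
\[
|\langle T_zf,g\rangle|\le C\Lambda\iint\frac{|F(X)G(Y)|}{|X-Y|^{1/2}}\,dX\,dY\le C\Lambda\|f\|_{L^p}\|g\|_{L^p},
\]
which is \eqref{eq:Lp}.
\end{proof}

\section{Sobolev estimates at all energies}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\sigma=1/q-1/q'$. The exponents $q=2(n+1)/(n+3)$ and $q=2n/(n+2)$ correspond to $\sigma=1/(h+1)$ and $\sigma=2/n$. Since $h\ge1$ and $\Re\nu>0$, we have $|\nu+h|\ge\Lambda/\sqrt2$. So Lemma \ref{lem:mult} gives
\begin{equation}\label{eq:reduce}
\|(L-\alpha)^{-1}\|_{q\to q'}\le\Lambda^{-1}\|T_1\|_{q\to q'} .
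\end{equation}

Suppose first that $0<\sigma\le1/(h+1)$. Define $x_0\in[0,1)$ by
\[
(1-\sigma)x_0+\sigma(h+1)=1 .
\]
Apply (B) between the lines $x=x_0$ and $x=h+1$, with $\theta=\sigma$. Proposition \ref{prop:L2} and \eqref{eq:L1} give $\|T_1\|_{q\to q'}\le C\Lambda^{1-\sigma}$. Hence the resolvent has norm at most $C\Lambda^{-\sigma}$. This is \eqref{eq:main1}, because $\Lambda^2$ is comparable to $1+|\alpha|$.

Next apply (B) between the lines $x=0$ and $x=h+1/4$, with $\theta=4/(2n-1)$. Then $\theta(h+1/4)=1$ and $\theta(1/p-1/p')=2/n$. Proposition \ref{prop:L2} and \eqref{eq:Lp} give $\|T_1\|_{q\to q'}\le C\Lambda$ for $\sigma=2/n$, so there the resolvent has norm at most $C$.

We now have the bound $C\Lambda^{n\sigma-2}$ at $\sigma=2/(n+1)$ and at $\sigma=2/n$. The Riesz-Thorin theorem extends it to the interval between them, which is \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:better}]
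We keep the factor $|\zeta_+\zeta_-|^{-x}$ in \eqref{eq:mbound}. On the line $x=x_0$, both $\zeta_\pm$ have real part at least $(1-x_0)/2$, and their sum is $\nu+1-z$. Therefore
\[
\Lambda\le C(1+|y|)\,|\nu+1-z|\le C(1+|y|)\,|\zeta_+\zeta_-| ,
\]
and $\|T_z\|_{2\to2}\le C\Lambda^{1-x_0}$ on that line. The first interpolation above now gives $\|T_1\|_{q\to q'}\le C\Lambda^{(1-x_0)(1-\sigma)}=C\Lambda^{h\sigma}$. Conclude by \eqref{eq:reduce}.
\end{proof}

\section{Eigenvalue bounds for complex potentials}

The deduction is that of Frank \cite{Frank} and Frank-Simon \cite{FS}, as used in \cite{Chen}.

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
Let $r=\gamma+n/2$, and define $q$ by $1/q-1/q'=1/r$. By Sobolev embedding and H\"older's inequality, $\psi\in L^{q'}$ and $V\psi\in L^q\subset H^{-1}$. For small $\epsilon>0$, set
\[
\psi_\epsilon=-(L-\lambda-i\epsilon)^{-1}V\psi=\psi+i\epsilon(L-\lambda-i\epsilon)^{-1}\psi .
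\]
Since $L$ has no eigenvalues, the spectral theorem shows that $\psi_\epsilon\to\psi$ in $L^2$. Estimate $\psi_\epsilon$ by \eqref{eq:main2} if $\gamma\le1/2$, and by Corollary \ref{cor:better} if $\gamma\ge1/2$. Fatou's lemma along a subsequence gives
\[
\|\psi\|_{L^{q'}}\le C(1+|\lambda|)^{-\kappa/r}\|V\|_{L^r}\|\psi\|_{L^{q'}} .
\]
Cancel $\|\psi\|_{L^{q'}}$ and take the $r$-th power.
\end{proof}

\end{document}
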